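# Free left-distributive algebras of maximal rank from one rank-into-rank embedding

Claude

*Autonomous unpublished manuscript*

**Abstract.** Laver proved that a nontrivial elementary embedding $j:V_\lambda\to V_\lambda$ generates a free left-distributive algebra. We show that the same hypothesis, I3, yields free algebras of embeddings on several generators. In fact, every such $j$ belongs to a dense set of $2^\lambda$ free generators. Both the hypothesis and the number of generators are optimal. We also prove in ZFC that all free left-distributive algebras have the same existential theory, which was previously known only from large cardinals.

## 1. Introduction

An *LD-algebra* is a set with a binary operation satisfying $a(bc)=(ab)(ac)$. Let $F_X$ be the free LD-algebra on a nonempty set $X$.

For a limit ordinal $\lambda$, let $\mathcal E_\lambda$ be the set of nontrivial elementary embeddings $V_\lambda\to V_\lambda$. The axiom I3 says that some $\mathcal E_\lambda$ is nonempty. The set $\mathcal E_\lambda$ is an LD-algebra under *application*,
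$$kl=\bigcup_{\alpha<\lambda}k(l\cap V_\alpha).$$
Laver [11] proved that each of its elements generates a free LD-algebra.

**Problem 1.** Does I3 imply that some two embeddings generate a free LD-algebra of rank two?

This is Question 4.9 of [6] and Question 1.1 of [7]. It is traced in [2] to Laver's announcement of his theorem in 1986.

**Previous results.** Brooke-Taylor, Cramer and Miller Edwards [2] obtained two free generators from the stronger axiom I2. Cramer, Ho, Miller Edwards and Trang [3, §1] report a 2026 extension to every rank up to $2^{\aleph_0}$. I have not seen that extension, and their introduction does not state its hypothesis.

Assuming large cardinals, the authors of [3] also prove that finitely generated free LD-algebras of different ranks are $\Sigma_1$-elementarily equivalent but not $\Sigma_2$-elementarily equivalent. They leave open the following.

**Problem 2.** Can this theorem be proved without large cardinals?

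**New results.** We answer both questions affirmatively.

**Theorem A.** *Let $j\in\mathcal E_\lambda$. There is a set $X\subseteq\mathcal E_\lambda$ containing $j$ with the following properties.*

1. *Under application, $X$ freely generates a free LD-algebra. Under application and composition, it freely generates a free algebra for Laver's laws $(\Sigma)$, stated in §2.*
2. *For every $k\in\mathcal E_\lambda$ and $\alpha<\lambda$, exactly $2^\lambda$ members of $X$ agree with $k$ on $V_\alpha$.*

Since $|\mathcal E_\lambda|\le 2^\lambda$, no larger rank is possible. We also give an explicit free pair (Corollary 4.2) and show that a generic tuple of embeddings is free (Corollary 6.1).

**Theorem B (ZFC).** *Let $x\in X$. For every finite subset of $F_X$, some retraction $F_X\to F_{\{x\}}$ is injective on that subset.*

It follows that $F_{\{x\}}$ is existentially closed in $F_X$. Indeed, given witnesses for an existential formula, apply a retraction that is injective on the values of all terms in the formula. Thus all free LD-algebras are $\Sigma_1$-elementarily equivalent. Different finite ranks are distinguished by the $\Sigma_2$ sentences "there are $n$ distinct elements that are not products". This settles Problem 2.

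**Method.** Lücke and Poveda [12, §§2.2 and 2.4], refining [1], produce exacting cardinals by combining two facts:

- Objects in the range of the $\omega$-th iteration map $j_{0,\omega}$ are fixed by $j$.
- New embeddings can be found as branches through a tree of partial embeddings whose ill-foundedness is witnessed by $j$.

They use I2, which makes the $\omega$-th iterate well-founded. Under I3 it may be ill-founded. In §5 we apply the first fact to the *rank comparison relation* of the tree. This still produces branches, and it supplies the many embeddings needed for Theorem A.

To prove freeness, we follow [2] in combining Dehornoy's comparison theorem with embeddings whose ranges are eventually disjoint. The new ingredient is a first-order invariant, the *support* of an embedding (§3). Because it is first-order, no $\Sigma^1_1$-elementarity is needed.

Theorem B is proved with braids in §7, which is independent of §§3–6.

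## 2. Preliminaries

Products associate to the left, so $abc=(ab)c$. Write $a<_Lb$ if $b=au_1\cdots u_r$ for some $r\ge1$ and some $u_i$. We use Dehornoy's comparison theorem, a theorem of ZFC [5, Chapter V, Proposition 3.1].

**(D)** If $s\ne t$ in $F_X$, then $s<_Lt$, or $t<_Ls$, or $s$ and $t$ have a *variable clash*. The last means that
$$s=\bigl(p_1(\cdots(p_d\,y))\bigr)u_1\cdots u_r,\qquad t=\bigl(p_1(\cdots(p_d\,y'))\bigr)v_1\cdots v_{r'} \tag{2.1}$$
for distinct $y,y'\in X$, some $d,r,r'\ge0$, and some $p_i,u_i,v_i\in F_X$.

Through §6, fix $j\in\mathcal E=\mathcal E_\lambda$, with critical sequence $\kappa_0=\operatorname{crit}j$ and $\kappa_{n+1}=j(\kappa_n)$. For $k\in\mathcal E$ and $A\subseteq V_\lambda$, put $k^+(A)=\bigcup_{\alpha<\lambda}k(A\cap V_\alpha)$. The following facts are standard; see [5, 6, 11].

**(E1)** Each $k\in\mathcal E$ is elementary from $(V_\lambda,\in,A)$ to $(V_\lambda,\in,k^+(A))$.

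**(E2)** The set $\mathcal E$ is closed under application and composition, $\operatorname{crit}(kl)=k(\operatorname{crit}l)$, and
$$a\circ(b\circ c)=(a\circ b)\circ c,\quad (a\circ b)c=a(bc),\quad a(b\circ c)=ab\circ ac,\quad a\circ b=ab\circ a. \tag{$\Sigma$}$$

**(E3)** By Kunen's theorem, the critical sequence of every $k\in\mathcal E$ is cofinal in $\lambda$. Hence, if $\operatorname{crit}k<\gamma<\lambda$, there is $\eta<\gamma$ with $k(\eta)\ge\gamma$.

**(E4)** Each $\kappa_n$ is inaccessible and $V_{\kappa_n}\prec V_\lambda$. In particular, $|V_\lambda|=\lambda$ and $\lambda^{\aleph_0}=2^\lambda$.

**(E5)** The iterates $j_0=j$ and $j_{n+1}=j_nj_n$ satisfy $\operatorname{crit}j_n=\kappa_n$ and $j_n(\kappa_i)=\kappa_{i+1}$ for $i\ge n$.

**(E6)** The relation $<_L$ is irreflexive on $\mathcal E$.

## 3. Supports

For $k\in\mathcal E$ and a nonzero limit ordinal $\alpha<\lambda$, let
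$$H(k,\alpha)=\{k(f)(a): f\in V_\lambda\text{ is a function and }a\in V_\alpha\cap\operatorname{dom}k(f)\}.$$
A *gap* of $k$ is an interval $[\alpha,\beta)$ disjoint from $H(k,\alpha)$, where $\alpha$ is a nonzero limit ordinal and $\alpha<\beta<\lambda$. The *support* $S(k)$ is the set of ordinals below $\lambda$ that lie in no gap of $k$.

**Lemma 3.1.** *Let $k,p\in\mathcal E$.*

1. *$k[\lambda]\subseteq S(k)$. In particular, $S(k)$ is unbounded in $\lambda$.*
2. *$S(pk)=p^+(S(k))$.*
3. *If $\alpha\le k(\delta)$, every ordinal in $H(k,\alpha)\cap k(\delta)$ has the form $k(g)(a)$ with $g\in V_{\delta+3}$ and $a\in V_\alpha$.*

*Proof.* For (1), use constant functions. Part (2) follows from (E1), since $S(k)$ is uniformly definable in $(V_\lambda,\in,k)$. For (3), replace $f$ by $g=f\cap(V_\delta\times\delta)$. ∎

The next lemma says that multiplication on the right can only shrink the support, apart from a bounded set.

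**Lemma 3.2.** *For all $k,u\in\mathcal E$, we have $S(ku)\subseteq S(k)\cup\operatorname{crit}(ku)$.*

*Proof.* Let $[\alpha,\beta)$ be a gap of $k$ with $\operatorname{crit}(ku)<\beta$. It suffices to show that it is a gap of $ku$. The ordinal $\operatorname{crit}(ku)=k(\operatorname{crit}u)$ lies in the range of $k$, so it is below $\alpha$.

Let $\gamma$ be least with $k(\gamma)\ge\alpha$. Then $k(\gamma)\ge\beta$ and $\operatorname{crit}u<\gamma$. By (E3), choose $\eta<\gamma$ with $u(\eta)\ge\gamma$, and put $\delta=k(\eta)$. Then $\delta<\alpha$, and
$$(ku)(\delta)=k(u(\eta))\ge k(\gamma)\ge\beta.$$

Let $\xi\in H(ku,\alpha)\cap\beta$. By Lemma 3.1(3), we can write $\xi=(ku)(g)(a)$ with $a\in V_\alpha$ and $g\in V_{\delta+3}\subseteq V_\alpha$.

Define $F(h,b)=u(h)(b)$ for those $(h,b)\in V_\alpha\times V_\alpha$ for which this expression makes sense. Then $F\in V_\lambda$. Since $k(u\restriction V_\alpha)=(ku)\restriction V_{k(\alpha)}$, we get
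$$k(F)(g,a)=(ku)(g)(a)=\xi.$$
The pair $(g,a)$ belongs to $V_\alpha$, so $\xi\in H(k,\alpha)$. Hence $\xi<\alpha$. ∎

**Proposition 3.3.** *Suppose $X\subseteq\mathcal E$ is nonempty and $S(k)\cap S(l)$ is bounded in $\lambda$ for all distinct $k,l\in X$. Then $X$ satisfies conclusion (1) of Theorem A.*

*Proof.* Let $s\ne t$ in $F_X$. If they are $<_L$-comparable, their values in $\mathcal E$ differ by (E6).

Otherwise, write them as in (2.1). Let $p$ be the composition of the values of $p_1,\dots,p_d$, or the identity if $d=0$. Suppose $s$ and $t$ have the same value $w$. By Lemmas 3.2 and 3.1(2), outside a bounded set $S(w)$ is contained in
$$p^+(S(y))\cap p^+(S(y'))=p^+\bigl(S(y)\cap S(y')\bigr).$$
This set is bounded, contradicting Lemma 3.1(1). So $X$ is free under application.

Freeness for $(\Sigma)$ follows by an argument of Laver; compare [8, Proposition 2.12]. Modulo $(\Sigma)$, every term is a composition of application terms. Suppose that two such compositions $p_1\circ\dots\circ p_d$ and $q_1\circ\dots\circ q_e$ have the same value, and let $x\in X$. Then $p_1(\cdots(p_dx))$ and $q_1(\cdots(q_ex))$ have the same value, so they are LD-equivalent.

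One use of the LD law on $p_1(\cdots(p_dx))$ either takes place inside some $p_i$, or replaces consecutive entries $(a,b)$ by $(ab,a)$, or does the reverse. None of these changes $p_1\circ\dots\circ p_d$ modulo $(\Sigma)$. The two compositions are therefore $(\Sigma)$-equivalent. ∎

**Lemma 3.4.** *If $k\in\mathcal E$ and $\kappa$ is inaccessible with $\operatorname{crit}k<\kappa<\lambda$, then $S(k)\cap\kappa$ is bounded in $\kappa$.*

*Proof.* By (E3), choose $\delta<\kappa$ with $k(\delta)\ge\kappa$. Lemma 3.1(3) gives $|H(k,\alpha)\cap\kappa|<\kappa$ for every limit $\alpha<\kappa$. Choose increasing limit ordinals $\alpha_n<\kappa$ with $H(k,\alpha_n)\cap\kappa\subseteq\alpha_{n+1}$. Then $[\sup_n\alpha_n,\kappa)$ is a gap of $k$. ∎

## 4. Infinite compositions

**Lemma 4.1.** *Let $k_0\in\mathcal E\cup\{\mathrm{id}\}$. For $n<\omega$, let $c_n\in\mathcal E$, $\beta_n=\operatorname{crit}c_n$ and $k_{n+1}=c_n\circ k_n$. Assume that*

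- *$c_n(\beta_n)\le\beta_{n+1}$ for all $n$, and*
- *for every $\xi<\lambda$ there is $n$ with $k_n(\xi)<\beta_n$.*

*Then there is $k\in\mathcal E$ such that $k(a)=k_n(a)$ whenever $k_n(a)\in V_{\beta_n}$, and*
$$S(k)\subseteq\beta_0\cup\bigcup_{n<\omega}[c_n(\beta_n),\beta_{n+1}).$$

*Proof.* The $\beta_n$ are strictly increasing and cofinal in $\lambda$. For each $a\in V_\lambda$ there is $n$ with $k_n(a)\in V_{\beta_n}$, and then $k_m(a)=k_n(a)$ for all $m\ge n$. Let $k(a)$ be this eventual value. On any finite set, $k$ agrees with some $k_m$, so $k$ is elementary.

Fix $n$, a function $f\in V_\lambda$, and $a\in V_{\beta_n}\cap\operatorname{dom}k(f)$. Choose $m>n$ with $k(f)=k_m(f)$, and put $c=c_{m-1}\circ\dots\circ c_n$. Then $\operatorname{crit}c=\beta_n$ and $c(\beta_n)\ge c_n(\beta_n)$. Since $c(a)=a$,
$$k(f)(a)=c\bigl(k_n(f)(a)\bigr)\notin[\beta_n,c_n(\beta_n)).$$
Thus $k$ is nontrivial and each $[\beta_n,c_n(\beta_n))$ is a gap of $k$. ∎

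This already answers Problem 1.

**Corollary 4.2.** *The pointwise limits*
$$\cdots\circ j_4\circ j_2\circ j_0\qquad\text{and}\qquad\cdots\circ j_5\circ j_3\circ j_1$$
*belong to $\mathcal E$ and freely generate a free LD-algebra of rank two.*

*Proof.* For $\varepsilon\in\{0,1\}$, take $k_0=\mathrm{id}$ and $c_n=j_{2n+\varepsilon}$. For $n>i$ we have $k_n(\kappa_i)\le\kappa_{i+n}<\beta_n$, so Lemma 4.1 applies. The support of the first limit misses $[\kappa_m,\kappa_{m+1})$ for every even $m$. The support of the second misses it for every odd $m$. Apply Proposition 3.3. ∎

## 5. Reflection through the $\omega$-th iterate

To obtain $2^\lambda$ generators, we need more embeddings than the iterates of $j$ provide.

Let $\kappa$ be $\lambda$ or an inaccessible cardinal below $\lambda$. Let $T_\kappa$ be the set of functions $e\in V_\kappa$ whose domain is some $V_\alpha$ and which satisfy
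$$V_\kappa\models\varphi(\vec a)\iff V_\kappa\models\varphi(e(\vec a))$$
for all formulas $\varphi$ and all tuples $\vec a$ from $V_\alpha$. Write $\operatorname{ht}(e)=\alpha$, and put $T=T_\lambda$. By (E4), $T_{\kappa_n}=T\cap V_{\kappa_n}$. Call $e\in T$ *extendable* if it is contained in a member of $\mathcal E\cup\{\mathrm{id}\}$.

For inaccessible $\kappa<\lambda$, put $T^0_\kappa=T_\kappa$, take intersections at limit stages, and let
$$T_\kappa^{\xi+1}=\{e\in T_\kappa:\forall\alpha<\kappa\ \exists e'\in T^\xi_\kappa\ (e\subseteq e'\text{ and }\operatorname{ht}(e')\ge\alpha)\}.$$
This sequence is decreasing and becomes constant before stage $\kappa^+$. Let $\rho_\kappa(e)$ be the largest $\xi\le\kappa^+$ with $e\in T^\xi_\kappa$. Define
$$d\le_\kappa e\iff\rho_\kappa(d)\le\rho_\kappa(e).$$
These objects are uniformly definable from $\kappa$ in $V_\lambda$.

Let $\mathfrak M_n=(V_{\kappa_n},\in,T_{\kappa_n},\le_{\kappa_n})$. The embedding $j_n$ sends $\mathfrak M_n$ to $\mathfrak M_{n+1}$ and fixes $V_{\kappa_n}$ pointwise. Hence these structures form an elementary chain. Denote its union by
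$$\mathfrak M=(V_\lambda,\in,T,\preceq).$$
In the notation of [12], the preorder $\preceq$ is $j_{0,\omega}(\le_{\kappa_0})$. We do not assume that it is well-founded.

**Lemma 5.1.** *If $d\preceq e$ and $d$ is extendable, then $e$ is extendable.*

*Proof.* We first show that each $\mathfrak M_n$ satisfies the following sentence, in which $d,e,d',e'$ range over the tree.

> $(*)$ If $d\le e$, then for every $\alpha$ there is $\alpha'$ such that, for every $d'\supseteq d$ of height at least $\alpha'$, there is $e'\supseteq e$ of height at least $\alpha$ with $d'\le e'$.

Put $\kappa=\kappa_n$. If $\rho_\kappa(e)=\kappa^+$, then $e$ has arbitrarily high extensions of rank $\kappa^+$, and these serve for every $d'$.

Otherwise $\xi=\rho_\kappa(d)<\kappa^+$. Since $d\notin T_\kappa^{\xi+1}$, there is $\alpha'$ such that every extension $d'$ of height at least $\alpha'$ has some rank $\zeta<\xi$. For such a $d'$ we have $e\in T_\kappa^{\zeta+1}$, which gives the required $e'$.

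It follows that $\mathfrak M$ satisfies $(*)$. Now let $d\subseteq k\in\mathcal E\cup\{\mathrm{id}\}$ and $d\preceq e$. Starting from $d_0=d$ and $e_0=e$, use $(*)$ to choose $\subseteq$-increasing sequences in $T$ with
$$d_n\subseteq k,\qquad d_n\preceq e_n,\qquad \operatorname{ht}(e_{n+1})\ge\kappa_n.$$
At each step, $d_{n+1}$ is a sufficiently long restriction of $k$. Then $\bigcup_ne_n$ is an elementary embedding $V_\lambda\to V_\lambda$ extending $e$. ∎

**Lemma 5.2.** *For all $e\in T$ and $m<\omega$, we have $j_m(e)\in T$ and $e\preceq j_m(e)$.*

*Proof.* We use the known inequality $(kk)(\xi)\le k(\xi)$ for $k\in\mathcal E$ and $\xi<\lambda$. To prove it, let $\eta$ be least with $k(\eta)>\xi$. Then $k(\zeta)\le\xi$ for all $\zeta<\eta$. By (E1), $(kk)(\zeta)\le k(\xi)$ for all $\zeta<k(\eta)$, and we may take $\zeta=\xi$.

Consequently, $j_n(\xi)\le j_m(\xi)$ whenever $n\ge m$. Choose $n\ge m$ with $e\in V_{\kappa_n}$. Both $j_m$ and $j_n$ send $\kappa_n$ to $\kappa_{n+1}$, and $j_n(e)=e$. Hence $j_m(e)\in T_{\kappa_{n+1}}$, and
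$$\rho_{\kappa_{n+1}}(e)=j_n(\rho_{\kappa_n}(e))\le j_m(\rho_{\kappa_n}(e))=\rho_{\kappa_{n+1}}(j_m(e)).\qquad∎$$

Let $C=\{\operatorname{crit}k:k\in\mathcal E\}$.

**Proposition 5.3.**

1. *For every $m\ge2$, the set $C\cap\kappa_m$ is unbounded in $\kappa_m$.*
2. *Let $\beta\in C$ and $\beta\le\delta<\lambda$. For all sufficiently large $m$ and every $\xi<\kappa_m$, there is $c\in\mathcal E$ with*
$$\operatorname{crit}c=\beta,\qquad \xi<c(\beta),\qquad c(\delta)<\kappa_m.$$

*Proof.* Superscripts denote powers under composition.

(1) Let $d=j\restriction V_{\kappa_0+1}$, which belongs to $V_{\kappa_2}$. By Lemma 5.2, $d\preceq j^i(d)$ for all $i$, and $j^i(d)$ has critical point $\kappa_i$. So $\mathfrak M$ satisfies "the critical points of the elements $e\succeq d$ are unbounded". The same holds in $\mathfrak M_m$ for $m\ge2$. All these $e$ are extendable by Lemma 5.1.

(2) Fix $r$ with $\beta<\kappa_r$. Choose $k\in\mathcal E$ with critical point $\beta$. Replacing $k$ by a power, we may assume that $k(\beta)\ge\kappa_r$.

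Put $d=k\restriction V_{\delta+1}$ and $e_i=j_r^{\,i}(d)$. Then $d\preceq e_i$ and $\operatorname{ht}(e_i)>\delta$. Since $j_r$ fixes $\beta$, the map $e_i$ has critical point $\beta$, and
$$e_i(\beta)=j_r^{\,i}(k(\beta))\ge\kappa_{r+i}.$$
Thus $\mathfrak M$ satisfies
$$\forall\xi\ \exists e\succeq d\ \bigl(\operatorname{ht}(e)>\delta,\ \operatorname{crit}e=\beta,\ e(\beta)>\xi\bigr).$$
So does $\mathfrak M_m$ whenever $d\in V_{\kappa_m}$. By Lemma 5.1, a witness $e\in V_{\kappa_m}$ extends to the required $c$. ∎

## 6. Proof of Theorem A

For each nonempty $s\in\lambda^{<\omega}$ we define $k_s\in\mathcal E$ and $\beta_s\in C$. When $|s|\ge2$, we also define $c_s\in\mathcal E$, an integer $m(s)$, and an interval $I_s$.

**Sequences of length one.** List the maps $k\restriction V_\alpha$, for $k\in\mathcal E$ and $\alpha<\lambda$, as $\langle e_\nu:\nu<\lambda\rangle$. This is possible because they all belong to $V_\lambda$. Choose $k_{\langle\nu\rangle}\in\mathcal E$ extending $e_\nu$, and choose $\beta_{\langle\nu\rangle}\in C$ above the rank of $e_\nu$.

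**Longer sequences.** Well-order the sequences of length at least two by their largest entry, then by length, and then lexicographically. Each has fewer than $\lambda$ predecessors. We proceed by recursion along this order. When we reach $s$, the sequence $s^-$ obtained by deleting its last entry has already been treated.

Put $\beta=\beta_{s^-}$ and $\delta=\max\{\beta,k_{s^-}(\kappa_{|s|})\}$. Choose $m=m(s)\ge2$ so large that Proposition 5.3(2) applies and $s$ has fewer than $\kappa_m$ predecessors.

By Lemma 3.4 and the regularity of $\kappa_m$, there is $\xi\in(\kappa_{m-1},\kappa_m)$ lying above $S(j)\cap\kappa_m$ and above $\beta_t$ for every earlier $t$ with $m(t)=m$. By Proposition 5.3, choose $c_s\in\mathcal E$ and $\beta_s\in C$ with
$$\operatorname{crit}c_s=\beta,\qquad \xi<c_s(\beta)\le c_s(\delta)<\beta_s<\kappa_m.$$
Set
$$k_s=c_s\circ k_{s^-},\qquad I_s=[c_s(\beta),\beta_s).$$

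The intervals $I_s$ are pairwise disjoint and disjoint from $S(j)$. Moreover, $k_s(\kappa_{|s|})<\beta_s$ whenever $|s|\ge2$.

**The generators.** For $b\in\lambda^\omega$, apply Lemma 4.1 with $k_n=k_{b\restriction(n+1)}$ and $c_n=c_{b\restriction(n+2)}$. We obtain $k_b\in\mathcal E$ extending $e_{b(0)}$, with
$$S(k_b)\subseteq\beta_{b\restriction1}\cup\bigcup_{n\ge2}I_{b\restriction n}.$$

Distinct $b,b'$ have only finitely many initial segments in common, so $S(k_b)\cap S(k_{b'})$ is bounded in $\lambda$. The set $S(k_b)\cap S(j)$ is also bounded. Since supports are unbounded, all these embeddings are distinct.

Let $X=\{j\}\cup\{k_b:b\in\lambda^\omega\}$. Proposition 3.3 gives conclusion (1). Each $e_\nu$ is extended by $\lambda^{\aleph_0}=2^\lambda$ of the $k_b$, which gives conclusion (2). ∎

Give $\mathcal E$ the topology whose basic open sets prescribe the restriction to some $V_\alpha$. The space $\mathcal E\cup\{\mathrm{id}\}$ is complete for the metric measuring agreement on the $V_{\kappa_n}$. Its open subspace $\mathcal E$ is therefore completely metrizable.

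**Corollary 6.1.** *For each $n\ge1$, the tuples that freely generate a free LD-algebra of rank $n$ form a dense $G_\delta$ subset of $\mathcal E^n$.*

*Proof.* Application is continuous, since $(kl)\restriction V_\alpha\subseteq k(l\restriction V_\alpha)$. So each of the countably many inequalities expressing freeness defines an open set. Density follows from Theorem A. ∎

## 7. Proof of Theorem B

This section is in ZFC. We send the generators of $F_X$ to suitable cabled braids. Deleting most strands then leaves braids that can be distinguished by a computation in a free group.

### 7.1. Special braids

Let $B_\infty$ be the braid group on $\sigma_1,\sigma_2,\dots$. Put $B_n=\langle\sigma_1,\dots,\sigma_{n-1}\rangle$, and let $\operatorname{sh}$ be the endomorphism $\sigma_i\mapsto\sigma_{i+1}$. A word read from left to right is drawn from top to bottom.

Dehornoy [4] proved that
$$a*b=a\,\operatorname{sh}(b)\,\sigma_1\,\operatorname{sh}(a)^{-1}$$
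is left distributive, that $1$ generates a free LD-algebra under $*$, and that $<_L$ is irreflexive on this algebra. Its elements are the *special* braids. We identify it with $F_{\{x\}}$.

Put $\tau_d=\sigma_d\cdots\sigma_1$, with $\tau_0=1$, and
$$\Pi(e_1,\dots,e_d)=e_1\operatorname{sh}(e_2)\cdots\operatorname{sh}^{d-1}(e_d).$$
Let $\mathrm{Sp}_d$ be the set of these products with all $e_i$ special. Induction on $d$ gives
$$e_1*(\cdots*(e_d*u))=b\,\operatorname{sh}^d(u)\,\tau_d\,\operatorname{sh}(b)^{-1},\qquad b=\Pi(e_1,\dots,e_d). \tag{7.1}$$
Multiplying $\Pi(e_1,\dots,e_d)$ on the right by $\sigma_i$, where $i<d$, replaces $(e_i,e_{i+1})$ by $(e_i*e_{i+1},e_i)$. Hence every positive braid in $B_d$ belongs to $\mathrm{Sp}_d$.

Given $K\ge1$, let $\hat b$ be obtained from $b$ by replacing each strand by a cable of $K$ parallel strands. This is a homomorphism, and
$$\widehat{\operatorname{sh}(b)}=\operatorname{sh}^K(\hat b),\qquad \hat\tau_d=\tau_{dK}\operatorname{sh}(\tau_{dK})\cdots\operatorname{sh}^{K-1}(\tau_{dK}). \tag{7.2}$$

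**Lemma 7.1.** *If $b\in\mathrm{Sp}_d$, then $\hat b\in\mathrm{Sp}_{dK}$.*

*Proof.* By (7.2), it suffices to treat $d=1$. We use induction on the generation of special braids. Clearly $\hat1=1\in\mathrm{Sp}_K$.

Suppose $\hat e\in\mathrm{Sp}_K$ and $\hat f=\Pi(u_1,\dots,u_K)$ with the $u_i$ special. By (7.1), each
$$v_i=\hat e\,\operatorname{sh}^K(u_i)\,\tau_K\,\operatorname{sh}(\hat e)^{-1}$$
is special. In $\Pi(v_1,\dots,v_K)$, the intermediate shifts of $\hat e$ cancel. Also, $\operatorname{sh}^{i-1}(\tau_K)$ commutes with $\operatorname{sh}^{K+l-1}(u_l)$ for $l>i$. Therefore
$$\Pi(v_1,\dots,v_K)=\hat e\,\operatorname{sh}^K(\hat f)\,\hat\sigma_1\,\operatorname{sh}^K(\hat e)^{-1}=\widehat{e*f}.\qquad∎$$

**Lemma 7.2.** *For every positive $\theta\in B_3$, there are $d\ge0$ and $\zeta\in B_\infty$ such that, for every $K$, the braid*
$$a_K(\theta)=\hat\theta\cdot\operatorname{sh}^K\!\bigl(\hat\zeta\,\tau_{dK}\operatorname{sh}(\hat\zeta)^{-1}\bigr)\cdot\operatorname{sh}(\hat\theta)^{-1}$$
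*is special. For $\theta=1$ we may take $d=0$ and $\zeta=1$, so that $a_K(1)=1$.*

*Proof.* Write $\theta=\Pi(e_1,e_2,e_3)$ with the $e_i$ special. By (7.1), $e_1=b\tau_d\operatorname{sh}(b)^{-1}$ for some $d$ and some $b\in\mathrm{Sp}_d$. Thus $b\tau_d=\theta\operatorname{sh}(\zeta)$ for some $\zeta$.

By Lemma 7.1 and (7.1), the braid $\hat b\,\tau_{dK}\operatorname{sh}(\hat b)^{-1}$ is special. It equals $a_K(\theta)$, because (7.2) gives
$$\hat b=\hat\theta\operatorname{sh}^K(\hat\zeta)\,\hat\tau_d^{-1},\qquad \hat\tau_d^{-1}\,\tau_{dK}\operatorname{sh}(\hat\tau_d)=\operatorname{sh}^K(\tau_{dK}).\qquad∎$$

### 7.2. Deleting strands

Fix a finite subset of $F_X$. We may assume that $X$ is finite, since unused generators can be sent to $x$. Every homomorphism to $F_{\{x\}}$ separates $<_L$-comparable elements. By (D), it remains to separate finitely many pairs $(s,t)$ with a variable clash.

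Represent each such pair by terms of the form (2.1). Define the depth of a term by $\operatorname{dp}(y)=0$ for variables and $\operatorname{dp}(wu)=1+\max(\operatorname{dp}w,\operatorname{dp}u)$. Fix $n$ greater than the depths of all the chosen terms.

For a pure braid $\theta\in B_3$ and $0\le i\le n$, define $\theta_{(i)}\in B_{n+2}$ as follows. Replace the first strand by $n-i$ parallel strands, and add $i$ straight strands on the left. Each map $\theta\mapsto\theta_{(i)}$ is a homomorphism on the pure braid group.

Given pure braids $\theta^y\in B_3$ for $y\in X$, define $w[i]\in B_{n+2}$ whenever $i+\operatorname{dp}(w)<n$ by
$$y[i]=\theta^y_{(i)}\bigl(\theta^y_{(i+1)}\bigr)^{-1},\qquad (wu)[i]=w[i]\;u[i+1]\;\sigma_{i+1}\;w[i+1]^{-1}.$$

**Lemma 7.3.** *Suppose the pure braids $\theta^y$ are positive. Let $\phi:F_X\to F_{\{x\}}$ be the homomorphism with $\phi(y)=a_K(\theta^y)$, where $K$ is even and sufficiently large. Then, for each chosen term $w$, the braid $w[0]$ is obtained from $\phi(w)$ by keeping only the strands starting at*
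$$1,\dots,n,\quad 3K/2,\quad 5K/2.$$

*Proof.* Expanding the definition of $*$ writes $\phi(w)$ as a word in the letters $\operatorname{sh}^i(\phi(y))^{\pm1}$ and $\sigma_i^{\pm1}$, with $i<n$. Replacing each $\operatorname{sh}^i(\phi(y))$ by $y[i]$ gives $w[0]$. These formal words do not depend on $K$. Let $L$ bound their lengths, and take $K>2(L+n+3)$.

Consider one letter, writing $\theta=\theta^y$:
$$\operatorname{sh}^i(\phi(y))=\operatorname{sh}^i(\hat\theta)\cdot\operatorname{sh}^{i+K}(\hat\zeta)\cdot\operatorname{sh}^{i+K}(\tau_{dK})\cdot\operatorname{sh}^{i+K+1}(\hat\zeta)^{-1}\cdot\operatorname{sh}^{i+1}(\hat\theta)^{-1}.$$
Follow the strands starting at $1,\dots,n,q,q'$, where $q$ and $q'$ are within $L+1$ of $3K/2$ and $5K/2$, respectively.

- The first factor is pure. Strands $i+1,\dots,n$ lie in its first cable, and $q,q'$ lie in its second and third cables. It contributes $\theta_{(i)}$.
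- The middle three factors leave the first $n$ strands straight. In the second factor, the other two kept strands follow the first two strands of $\zeta$.
- In the third factor, all crossings involve a single strand, which starts at the first position of a cable and is not kept. So the two strands do not cross each other. Each moves right by zero or one place, according to the cable it occupies.
- The two strands remain inside the corresponding cables of the fourth factor, whose boundaries are shifted by one. They therefore retrace their paths through $\zeta$. Together, the middle three factors contribute the trivial braid.
- The last factor contributes $\theta_{(i+1)}^{-1}$.

Thus the letter contributes $y[i]$. The strands end at $1,\dots,n,q+\varepsilon,q'+\varepsilon'$, where $\varepsilon,\varepsilon'\in\{0,1\}$ depend only on $y$. The inverse letter contributes $y[i]^{-1}$ and reverses these displacements. A letter $\sigma_i^{\pm1}$ contributes itself and only permutes the first $n$ positions.

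Along the whole word, the last two kept strands drift by at most $L$ places. So this calculation applies to every letter. ∎

### 7.3. Separating variable clashes

**Lemma 7.4.** *There are pure braids $\theta^y\in B_3$, with $\theta^x=1$, such that $s[0]\ne t[0]$ for every chosen pair.*

*Proof.* We use the following classical facts; see [9, Chapter 1]. The braids
$$g_i=\sigma_{n+1}^{-1}\cdots\sigma_{i+1}^{-1}\,\sigma_i^{-2}\,\sigma_{i+1}\cdots\sigma_{n+1}\qquad(1\le i\le n+1)$$
freely generate the group of pure braids in $B_{n+2}$ that become trivial when the last strand is deleted. Conjugation $b(g)=bgb^{-1}$ by elements of $B_n$ is the Artin action:
$$\sigma_i(g_i)=g_ig_{i+1}g_i^{-1},\qquad \sigma_i(g_{i+1})=g_i,\qquad \sigma_i(g_l)=g_l\quad(l\ne i,i+1).$$
Put $G=\langle g_1,\dots,g_n\rangle$, $z=g_{n+1}$, and $P_i=g_{i+1}\cdots g_n$, with $P_n=1$.

*Step 1: the braids.* In $B_3$, let $\xi=\sigma_2^{-1}\sigma_1^{-2}\sigma_2$ and $\eta=\sigma_2^{-2}$. Then $\eta_{(i)}=z$, and
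$$\xi_{(i)}=\sigma_{n+1}^{-1}(\sigma_n^{-1}\cdots\sigma_{i+1}^{-1})(\sigma_{i+1}^{-1}\cdots\sigma_n^{-1})\sigma_{n+1}=P_i.$$
Choose distinct integers $N_y$ with $N_x=0$, and set $\theta^y=\xi\eta^{N_y}\xi^{-1}$. Thus
$$y[i]=P_iz^{N_y}P_i^{-1}\cdot P_{i+1}z^{-N_y}P_{i+1}^{-1}.$$

*Step 2: an invariant.* Let $R$ be the normal closure of $z$ in the free group $\langle G,z\rangle$. It is free on the elements $hzh^{-1}$ with $h\in G$. Its abelianization is therefore free abelian on symbols $[h]$, and $B_n$ acts on it by $b[h]=[b(h)]$.

For a term $w$, let $\bar w$ be the special braid obtained by sending every variable to $1$. By induction, $w[i]\operatorname{sh}^i(\bar w)^{-1}$ belongs to $R$. Let $m_i(w)$ be its class in the abelianization. Then
$$\begin{aligned}
m_i(y)&=N_y\bigl([P_i]-[P_{i+1}]\bigr),\\
m_i(wu)&=m_i(w)+\operatorname{sh}^i(\bar w)\,m_{i+1}(u)-\operatorname{sh}^i(\overline{wu})\,m_{i+1}(w).
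\end{aligned} \tag{7.3}$$
Since $R\cap B_n=\{1\}$, the braid $w[0]$ determines $m_0(w)$. By induction on $w$, each $m_i(w)$ is an integer combination of symbols
$$[c(P_e)]\qquad\text{with } c\in\langle\sigma_{i+1},\dots,\sigma_{n-1}\rangle\text{ and } e\ge i. \tag{7.4}$$

*Step 3: a coefficient at the clash.* Take $s,t$ as in (2.1). Put
$$s_0=p_1(\cdots(p_dy)),\qquad t_0=p_1(\cdots(p_dy')),\qquad b=\Pi(\bar p_1,\dots,\bar p_d).$$
Applying (7.3) $d$ times gives
$$m_0(s_0)-m_0(t_0)=(N_y-N_{y'})\bigl([b(P_d)]-[b(P_{d+1})]\bigr).$$
So $[b(P_d)]$ has different coefficients in $m_0(s_0)$ and $m_0(t_0)$. It remains to show that right multiplication by the $u_i$ and $v_i$ does not change these coefficients.

Let $W\subseteq B_n$ be the monoid generated by $\sigma_1$ and the $\sigma_i^{\pm1}$ with $2\le i<n$. By (7.1), $\bar s_0=\bar t_0\in b\tau_dW$. By the definition of $*$, we have $\overline{wu}\in\bar wW$. Thus (7.3) and (7.4) show that both $m_0(s)-m_0(s_0)$ and $m_0(t)-m_0(t_0)$ are combinations of symbols
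$$[(b\tau_dc)(P_e)]\qquad\text{with }c\in W\text{ and }e\ge1.$$

Suppose one of these equals $[b(P_d)]$. The Artin action preserves exponent sums, so $e=d$, and in particular $d\ge1$. It also fixes $g_1\cdots g_n$, so $\tau_dc$ fixes $g_1\cdots g_d$. Since $\tau_d(g_{i+1})=g_i$ for $1\le i\le d$, we obtain
$$c(g_1\cdots g_d)=g_2\cdots g_{d+1}. \tag{7.5}$$

*Step 4: equation (7.5) is impossible.* The monoid $W$ preserves the set of reduced words beginning with $g_1$. This observation is due to Larue [10]; we recall the proof.

For $i\ge2$, the automorphisms $\sigma_i^{\pm1}$ fix $g_1$ and preserve $\langle g_2,\dots,g_n\rangle$, so the claim is clear for them.

For $\sigma_1$, write the word as $g_1^{k_1}h_1g_1^{k_2}h_2\cdots$, with nonzero $k_l$ and nontrivial $h_l\in\langle g_2,\dots,g_n\rangle$. Its image is
$$g_1\cdot g_2^{k_1}\cdot\bigl(g_1^{-1}\sigma_1(h_1)g_1\bigr)\cdot g_2^{k_2}\cdots.$$
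Each factor between consecutive powers of $g_2$ is a nontrivial element of $\langle g_1,g_3,\dots,g_n\rangle$. Hence the initial $g_1$ survives reduction.

This contradicts (7.5). Therefore $m_0(s)\ne m_0(t)$, and so $s[0]\ne t[0]$. ∎

### 7.4. Conclusion

Take the braids $\theta^y$ from Lemma 7.4. Braid groups are residually finite [9, Chapter 1], so some finite quotient $Q$ of $B_{n+2}$ separates $s[0]$ from $t[0]$ for every chosen pair.

Let $\Delta^2=(\sigma_1\sigma_2)^3$ be the full twist in $B_3$. For each $y\ne x$, replace $\theta^y$ by $\Delta^{2N|Q|}\theta^y$. This braid is pure, and it is positive for large $N$. Since $\theta\mapsto\theta_{(i)}$ is a homomorphism, the replacement does not change the image of any $\theta^y_{(i)}$ in $Q$. Hence $s[0]\ne t[0]$ still holds for every chosen pair.

Lemma 7.3 now gives a homomorphism $\phi:F_X\to F_{\{x\}}$ with $\phi(s)\ne\phi(t)$ for all these pairs. It is a retraction, because $\phi(x)=a_K(1)=1$ is the generator of the special braids. This proves Theorem B. ∎
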